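# Exact Scaling Laws for Wideband Cooperative Localization with Any Number of Anchors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anchors are the expensive part of a location-aware network, and cooperation among agents is meant to reduce their number. Known scaling laws for extended networks with power-law path loss assume that a fixed fraction of the nodes are anchors, and they give only the order of the squared position error bound (SPEB). Here we determine the first-order asymptotics of the SPEB for every amplitude loss exponent $b>0$, every number $N_{\rm b}\ge2$ of anchors among $N$ nodes, and every independent fading law of finite mean. A transition occurs at $b=2$. For $b<2$, two anchors give the same order of accuracy as a positive density of anchors. For sparse anchors the SPEB grows as $\frac{8}{3\pi^2}\log\log(N/N_{\rm b})$ at $b=2$. For $b>2$ it grows as $\log(N/N_{\rm b})$, with a constant given by two effective elastic moduli. We also find the exact penalty for using a fixed number of anchors, the limit of the network average, and the order of the SPEB of the worst agent.

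## I. Introduction

In cooperative localization, agents with unknown positions range to one another as well as to anchors with known positions. Position information can then reach agents that are far from every anchor. A designer of a large network needs to know how much accuracy is lost along the way, and hence how few anchors suffice.

Shen, Wymeersch, and Win [1], building on [2], derived the equivalent Fisher information matrix (EFIM) of such a network from the received waveforms. For extended networks with fixed densities of agents and anchors, their Theorem 6 gives the order of the SPEB as $N^{b-1}$, $1/\log N$, and $1$ for $b<1$, $b=1$, and $b>1$, respectively. (The first rate is printed there with the sign of the exponent reversed.) Ekambaram, Ramchandran, and Sengupta [3] studied the effect of adding nodes to a dense network. The closest work on sparse anchors is by Xiong, Wu, Shen, and Win [4]. For lattice and stochastic geometric networks, where links are local, they showed that the average error grows logarithmically in the reciprocal of the anchor density. A logarithmic law for measurements of full relative positions appears in [5].

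Scalar analogues suggest that long links change this picture. Caputo, Faggionato, and Gaudillière [6] considered planar Poisson resistor networks with conductances decaying as $d^{-2b}$. They proved transience for $1<b<2$, and resistance lower bounds of order $\log\log$ for $b=2$ and $\log$ for $b>2$. Exact logarithmic asymptotics for nearest-neighbor conductances are given in [7]. A range measurement, however, constrains only one direction, so the EFIM describes a network of springs. Homogenization of random spring networks on lattices is studied in [8], [9].

The contributions of this paper are the following.

- We find the order of the SPEB, for one agent and for the network average, for all $b>0$ and all $N_{\rm b}\ge2$.
- We identify the limit of the normalized SPEB in every regime, including that of a fixed number of anchors.
- We show that for $b>1$ the worst agent has SPEB of order $(\log N)^{b-1}$, whether there are two anchors or a positive density of them.
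- We require only a finite mean of the fading, which may vanish with positive probability.

The proofs adapt several known ideas: paired trial potentials and flows from electrical networks, double centering from multidimensional scaling, correctors from stochastic homogenization [8], [10], and coarse-graining on squares of random size [11].

Section II gives the model, Section III states the scaling laws, and Section IV concludes. The proofs are in the appendices.

*Notation:* $|\cdot|$ is the Euclidean or Frobenius norm, $A:B=\operatorname{tr}(A^{\rm T}B)$, and $\preceq$ is the semidefinite order. $Q(x,R)$ is the axis-parallel square of side $R$ centered at $x$, and $Q(R)=Q(0,R)$. A *rigid motion* is a field $r(x)=t+\omega x^\perp$, where $x^\perp$ is $x$ rotated by $\pi/2$. The symmetric part of $\nabla w$ is $e(w)$. Logarithms are natural. The symbols $O_P$ and $o_P$ refer to probability, and $C,c>0$ are constants independent of $N$ and $N_{\rm b}$.

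## II. System Model

### A. Network and Signal Model

There are $N_{\rm a}\ge1$ agents, labeled $1,\dots,N_{\rm a}$, and $N_{\rm b}\ge2$ anchors. The $N=N_{\rm a}+N_{\rm b}$ positions $p_k$ are independent and uniform on $\Omega=[0,L]^2$, where $L=\sqrt N$. Put $d_{kj}=|p_k-p_j|$ and $q_{kj}=(p_k-p_j)/d_{kj}$. The anchor spacing is $\ell=\sqrt{N/N_{\rm b}}$.

The waveform that agent $k$ receives from node $j$ has ranging information intensity
$$\lambda_{kj}=Z_{kj}\,g(d_{kj}).$$
Here $g\ge0$ is bounded and measurable, with $g(d)=d^{-2b}$ for $d\ge r_0$. The $Z_{kj}$ are independent copies of a variable $Z\ge0$ with $\mathbb EZ=1$, and are independent of the positions. This includes the model of [1].

The weight of a link is $\nu_{kj}=\lambda_{kj}+\lambda_{jk}$ between two agents, and $\nu_{kj}=\lambda_{kj}$ between agent $k$ and anchor $j$. We also give two anchors $k<j$ a fictitious link of weight $Z_{kj}g(d_{kj})$. It does not affect the error bounds.

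### B. Error Bounds

For a field $u=(u_k)$ of vectors on the nodes, define the strains and the energy
$$\varepsilon_{kj}(u)=q_{kj}^{\rm T}(u_k-u_j),\qquad \mathcal E(u)=\sum_{k<j}\nu_{kj}\,\varepsilon_{kj}(u)^2 .$$
Both are unchanged when a rigid motion is added to $u$. By [1, Theorem 1], the EFIM of the agents' positions is the matrix of $\mathcal E$ on fields that vanish at the anchors. The EFIM $J_k$ of agent $k$ is its Schur complement:
$$v^{\rm T}J_kv=\min\{\mathcal E(u):u_k=v,\ u=0\text{ at the anchors}\}.\tag{1}$$
The SPEB is $\mathcal P(p_k)=\operatorname{tr}J_k^{-1}$, taken to be infinite if $J_k$ is singular. The network average is $\bar{\mathcal P}=N_{\rm a}^{-1}\sum_{k\le N_{\rm a}}\mathcal P(p_k)$.

**Definition 1 (Scaling).** We write $X=\Theta_P(h)$ if $\limsup_{N}\mathbb P\{X/h\notin[1/t,t]\}\to0$ as $t\to\infty$.

### C. Limiting Objects

*1) Mean information.* For $x\in[0,1]^2$, let
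$$K(x)=\int_{[0,1]^2}\frac{(x-y)(x-y)^{\rm T}}{|x-y|^{2b+2}}\,dy\quad(b<1),\qquad K(x)=\frac\pi2I\quad(b=1).$$

*2) The infinite network.* For $b>1$, let $\Pi_\theta$ be the network on a unit-intensity Poisson process in which each node is an anchor with probability $\theta$. Add a root node $0$ at the origin. Define $J^{R}$ by minimizing as in (1) over fields with $u_0=v$ that vanish at the other anchors and outside $Q(R)$. These matrices decrease to a limit $J^\infty$. We write $(J^\infty)^{-1}$ as $G_\theta$ if the root is linked as an agent, and as $G'_\theta$ if it is linked as an anchor.

*3) Effective moduli.* For $b>2$ and bounded $Z$, take $\Pi_0$ with an agent at the root. For symmetric $A$, define
$$A:\mathsf CA=\inf_\psi\ \frac12\,\mathbb E\sum_j\nu_{0j}\big(d_{0j}\,q_{0j}^{\rm T}Aq_{0j}+\varepsilon_{0j}(\psi)\big)^2.\tag{2}$$
The infimum is over *stationary* fields, meaning that $\psi_k$ is a fixed bounded measurable function of the network seen from $p_k$. Rotation invariance gives
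$$A:\mathsf CA=2\mu_{\rm T}|A|^2+(\mu_{\rm L}-2\mu_{\rm T})(\operatorname{tr}A)^2.\tag{3}$$
Appendix D shows that this form is positive definite. For unbounded $Z$, let $\mu_{\rm T},\mu_{\rm L}$ be the increasing limits of the moduli for $Z\wedge z$ as $z\to\infty$. They are finite, as $\psi=0$ shows. Set
$$\gamma_2=\frac8{3\pi^2},\qquad \gamma_b=\frac1{4\pi}\Big(\frac1{\mu_{\rm T}}+\frac1{\mu_{\rm L}}\Big)\quad(b>2).$$

## III. Scaling Laws for Extended Networks

Throughout, $N\to\infty$ and $N_{\rm b}$ may depend on $N$ arbitrarily. Define
$$h=\begin{cases}N^{b-1},&0<b<1,\\ 1/\log N,&b=1,\\ 1,&1<b<2,\\ \log\log(e^eN/N_{\rm b}),&b=2,\\ \log(eN/N_{\rm b}),&b>2.\end{cases}$$

### A. Order of the SPEB

**Theorem 1.** For every $b>0$ and every sequence $2\le N_{\rm b}<N$, we have $\mathcal P(p_1)=\Theta_P(h)$ and $\bar{\mathcal P}=\Theta_P(h)$.

*Proof:* See Appendix F.

**Remark 1.** For $b<2$, the rates of [1] are already reached with two anchors. For $b\ge2$, the SPEB stays bounded if and only if the fraction of anchors stays bounded away from zero. With one anchor the SPEB is infinite, because a rotation about that anchor has zero energy.

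### B. Exact Limits with Many Anchors

**Theorem 2.** Let $N_{\rm b}\to\infty$ and $N_{\rm b}/N\to\theta\in[0,1]$.

(a) If $b\le1$, then in probability
$$\frac{\mathcal P(p_1)}h-\frac{\operatorname{tr}K(p_1/L)^{-1}}{2-\theta}\to0 .$$

(b) If $b>1$ and $\theta>0$, or if $1<b<2$ and $\theta=0$, then $G_\theta$ exists almost surely and $\mathcal P(p_1)\to\operatorname{tr}G_\theta$ in distribution.

(c) If $b\ge2$ and $\theta=0$, then $\mathcal P(p_1)/h\to\gamma_b$ in probability.

If also $N_{\rm a}\to\infty$, then $\bar{\mathcal P}/h$ converges in probability to the mean of the limit law of $\mathcal P(p_1)/h$, and this mean is finite.

*Proof:* See Appendices B, C, and E for the three cases, and Appendix F for the average.

**Remark 2.**

- In free space ($b=1$), the SPEB is asymptotic to $4/(\pi(2-\theta)\log N)$.
- The limit in (b) is unbounded. Indeed $\operatorname{tr}G_\theta\ge4/\sum_j\nu_{0j}$, and the root lies in an arbitrarily large void with positive probability. The $\Theta(1)$ law of [1] therefore holds in the sense of Definition 1, but not with a fixed upper constant and probability tending to one.
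- The finite mean cannot be dropped. If $\mathbb EZ=\infty$, truncating $Z$ in (a) gives $\mathcal P(p_1)=o_P(h)$.

### C. Exact Limits with a Fixed Number of Anchors

Given points $x_k$ and matrices $S_k\succ0$ for agent $1$ and for anchors $a$, put $T_k=[\,I\ \ x_k^\perp\,]$ and
$$\Sigma=S_1+T_1\Big(\sum_aT_a^{\rm T}S_a^{-1}T_a\Big)^{-1}T_1^{\rm T}.\tag{4}$$
This matrix is unchanged by a common translation or dilation of the points.

**Theorem 3.** Let $N_{\rm b}=m\ge2$ be fixed. Then $\mathcal P(p_1)/h\to\operatorname{tr}\Sigma$ in distribution, where the $x_k$ are independent and uniform on $[0,1]^2$, and the $S_k$ are as follows.

(a) For $b\le1$, $S_1=\frac12K(x_1)^{-1}$ and $S_a=K(x_a)^{-1}$.

(b) For $1<b<2$, $S_1$ is a copy of $G_0$ and the $S_a$ are copies of $G_0'$. They are independent of each other and of the $x_k$.

(c) For $b\ge2$, every $S_k$ equals $\gamma_bI/2$. With $\bar x$ the centroid of the anchors,
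$$\operatorname{tr}\Sigma=\gamma_b\Big(1+\frac1m+\frac{|x_1-\bar x|^2}{2\sum_a|x_a-\bar x|^2}\Big).$$

*Proof:* See Appendices B, C, and E.

**Remark 3.** The first term of (4) is the uncertainty of the agent relative to the bulk of the network. The second is the uncertainty in the translation and rotation of the bulk, as inferred from the anchors.

### D. The Worst Agent

**Theorem 4.** Suppose that $N_{\rm a}\ge N^{\epsilon}$ for some $\epsilon\in(0,1)$. Then
$$\max_{k\le N_{\rm a}}\mathcal P(p_k)=\begin{cases}\Theta_P(h),&b\le1,\\ \Theta_P\big((\log N)^{b-1}\big),&b>1.\end{cases}$$

*Proof:* See Appendix F.

## IV. Conclusion

We have determined the first-order behavior of the SPEB in extended cooperative networks for all loss exponents and all numbers of anchors. When $b<2$, long links hold the network together well enough that two anchors are order-optimal. When $b\ge2$, the network deforms like an elastic sheet and the error grows with the anchor spacing. The results concern the information bound in planar networks with independent fading and power-law path loss. They do not cover a hard communication range or the construction of estimators.

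## Appendix A: Preliminary Lemmas

### A. Reduction to Bounded Fading

**Lemma 1.** Fix the nodes. Let $J$ be $J_1$ or $J^R$, and let $\hat J$ be the same matrix with each $Z_{kj}$ replaced by $Z_{kj}\wedge z$. Then $\hat J\preceq J$ and
$$\mathbb E\operatorname{tr}(J-\hat J)\le\delta_z\,\mathbb E\operatorname{tr}\hat J,\qquad \delta_z=\frac{\mathbb E(Z-z)^+}{\mathbb E(Z\wedge z)} .$$

*Proof:* Monotonicity is clear. Let $\hat u$ be the least-norm minimizer for $v^{\rm T}\hat Jv$. Fix all fading variables except $Z=Z_{kj}$. The minimum is concave in $y=Z\wedge z$, and $f(y)=g(d_{kj})\varepsilon_{kj}(\hat u)^2$ is a supergradient. Thus $f$ is nonincreasing, and
$$\mathbb E[(Z-z)^+f(Z\wedge z)]=\delta_zf(z)\,\mathbb E(Z\wedge z)\le\delta_z\,\mathbb E[(Z\wedge z)f(Z\wedge z)].$$
Sum over the fading variables and use $v^{\rm T}Jv\le\mathcal E(\hat u)$. ∎

For bounded $Z$ we shall prove the single-agent limits in matrix form: $hJ_1$ converges to an almost surely positive definite limit. This implies the general case, as follows.

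Given the nodes, $\mathbb E\hat J_1$ is at most the EFIM for $Z\equiv1$, which is $O_P(1/h)$. By Lemma 1, $h(J_1-\hat J_1)\to0$ in probability as $N\to\infty$ and then $z\to\infty$.

The limits for $Z\wedge z$ also increase to those for $Z$. The explicit limits are simply multiplied by $\mathbb E(Z\wedge z)$. The moduli converge by definition. For $J^\infty$, use Lemma 1 with $\operatorname{tr}\hat J^R\le\sum_j\nu_{0j}$ and let $R\to\infty$.

Truncation can only increase the SPEB, so upper bounds transfer as well. **From now on $Z$ is bounded**, unless stated otherwise.

### B. Local Rigidity

For a region $F$, let $\sum_F$ denote a sum over its nodes. Let $r_F$ be the least-squares rigid fit to $u$ on these nodes, and $\mathcal E_F$ the energy of the links with both ends in $F$. For a square $Q$ of side $s$, let $\mathcal E^*_Q$ be the part of $\mathcal E_Q$ due to links of length at least $s/8$.

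Call $Q$ *good* if it has $n\in[s^2/2,2s^2]$ nodes, their centered scatter matrix is $\succeq ns^2I/20$, and
$$\sum_Q|u_k-r_Q(p_k)|^2\le C_0s^{2b-2}\mathcal E_Q^*(u)\quad\text{for all }u.\tag{5}$$
Fitting is an orthogonal projection. Hence a good square satisfies, for every rigid motion $r$,
$$|r_Q(x)-r(x)|^2\le Cs^{-2}\sum_Q|u_k-r(p_k)|^2\tag{6}$$
for $x$ within distance $O(s)$ of $Q$.

We use the matrix Chernoff bound [12]. If independent positive semidefinite $n\times n$ matrices have norm at most $B$ and their sum has mean $\succeq\mu I$, then the sum is $\succeq\mu I/2$ except with probability $ne^{-\mu/(8B)}$.

**Lemma 2.** For a suitable $C_0$, a square of side $s$, in $\Omega$ or in $\Pi_\theta$, is good except with probability $Ce^{-cs^2}$. This also holds given the positions of at most two nodes.

*Proof:* We may assume that $s$ is large. A uniform point of $Q$ has covariance $s^2I/12$, so the first two conditions follow from the scalar Chernoff and Hoeffding bounds. Fix positions satisfying them, and center these positions.

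Let $u$ be orthogonal to the rigid motions. Let $P,U$ be the $n\times2$ matrices with rows $p_k,u_k$. The columns of $U$ sum to zero, and $P^{\rm T}U$ is symmetric. Put $M_{kj}=(p_k-p_j)^{\rm T}(u_k-u_j)$. Removing row and column means is an orthogonal projection that sends $M$ to $-(PU^{\rm T}+UP^{\rm T})$. Therefore
$$|M|^2\ge2\operatorname{tr}(P^{\rm T}PU^{\rm T}U)+2|P^{\rm T}U|^2\ge ns^2|U|^2/10 .$$
Pairs with $d_{kj}<s/8$ contribute at most $ns^2|U|^2/32$. Since $M_{kj}^2\le2s^2\varepsilon_{kj}^2$,
$$\sum_{k<j,\ d_{kj}\ge s/8}\varepsilon_{kj}(u)^2\ge n|U|^2/60 .$$
These links have $\nu_{kj}\ge(\sqrt2s)^{-2b}(Z_{kj}\wedge1)$. The forms $(Z_{kj}\wedge1)\varepsilon_{kj}^2$ are independent and have norm at most $2$. The matrix Chernoff bound on the complement of the rigid motions gives (5). ∎

### C. Combining Estimates at Marked Nodes

Mark agent $1$ and $m\ge2$ anchors. For matrices $S_k\succ0$ and $\delta>0$, consider two conditions.

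**(A)** There are disjoint sets of links, with energies $\mathcal E_k$, such that each $u$ admits a rigid motion $r$ with
$$|(hS_k)^{-1/2}(u_k-r(p_k))|\le\mathcal E_k(u)^{1/2}+\delta\,\mathcal E(u)^{1/2}\quad\text{for all marked }k.$$

**(B)** Any values $v_k$ at the marked nodes extend to a field that vanishes at the unmarked anchors and has energy at most $(1+\delta)\sum_k|(hS_k)^{-1/2}v_k|^2$.

**Lemma 3.** Under (A) and (B), with $\Sigma$ formed from the marked nodes,
$$(1+\delta\sqrt{m+1})^{-2}\,\Sigma^{-1}\preceq hJ_1\preceq(1+\delta)S_1^{-1}.$$
If all anchors are marked, then also $hJ_1\preceq(1+\delta)\Sigma^{-1}$.

*Proof:* By the matrix inversion lemma,
$$v^{\rm T}\Sigma^{-1}v=\min_r\Big\{|S_1^{-1/2}(v-r(p_1))|^2+\sum_a|S_a^{-1/2}r(p_a)|^2\Big\}.$$
Condition (A) and Minkowski's inequality give the lower bound. For the first upper bound, take $v_1=v$ and $v_a=0$ in (B). For the second, take $v_1=v-r(p_1)$ and $v_a=-r(p_a)$ with the minimizing $r$, and add $r$ to the extension. ∎

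It is thus enough to verify (A) and (B) with arbitrarily small $\delta$ and probability arbitrarily close to one. For Theorem 3 we mark all anchors. For Theorem 2 we let $m\to\infty$ last. The pairs $(x_a,S_a)$ will be i.i.d. in the limit, so $\Sigma-S_1\to0$ by the law of large numbers.

## Appendix B: Proof of Theorems 2(a) and 3(a)

Mark the first $m$ anchors. Let $\mathcal E_k$ consist of the links of length at least $\log N$ from $k$ to unmarked nodes. Let $D_k=\sum_j\nu_{kj}q_{kj}q_{kj}^{\rm T}$ over these links. If $\Omega$ is good and $w=u-r_\Omega$, then (5) gives
$$|D_k^{1/2}w_k|\le\mathcal E_k^{1/2}+\Big(\sum_j\nu_{kj}|w_j|^2\Big)^{1/2}\le\mathcal E_k^{1/2}+\frac{CN^{(b-1)/2}}{(\log N)^{b}}\,\mathcal E^{1/2}.\tag{7}$$
The last coefficient tends to zero.

Condition on $x_k=p_k/L$, an interior point of the unit square. Integration shows that $h\,\mathbb ED_k$ tends to $(2-\theta)K(x_1)$ for the agent and to $K(x_k)$ for an anchor. For $b=1$ this uses $\int_0^{2\pi}qq^{\rm T}d\phi=\pi I$ and $\log L=\frac12\log N$. The summands are independent and bounded, so the entries of $hD_k$ have variance $O(h)$. Hence (A) holds with $S_k^{-1}$ equal to these limits and $\delta=o_P(1)$.

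The omitted links at $k$ have expected total weight $o(1/h)$. The field supported on the marked nodes therefore satisfies (B). Lemma 3 completes the proof. ∎

## Appendix C: Proof of Theorems 2(b) and 3(b)

*Local convergence.* Define $J_k^R$ in the finite network as $J^R$ was defined, with root $k$ and square $Q(p_k,R)$. Mark a fixed set of nodes and fix $R'>R$.

The recentered configurations in the squares $Q(p_k,R')$ converge in total variation to independent rooted Poisson configurations, independent of the $p_k/L$. The links from $Q(p_k,R)$ to the outside of $Q(p_k,R')$ have expected total weight $O(R^2(R'-R)^{2-2b})$. Hence the restrictions of $\mathcal E$ to fields supported in $Q(p_k,R)$ converge jointly in distribution, and the weights between different squares vanish.

Each limiting form is almost surely positive definite, since every node has links in two directions to nodes outside $Q(R)$. Thus the $J_k^R$ converge to independent copies of $J^R$, and their minimizers are $O_P(|v|)$. Adding the minimizers gives (B) with $hS_k=(J_k^R)^{-1}$ and $\delta=o_P(1)$.

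*A cutoff estimate.* Let $b'=b$ for $b<2$, and $b'=3/2$ otherwise. The sum $\sum_l\nu_{jl}\min(1,4d_{jl}^2/R^2)$ has terms at most $CR^{-2}$ and mean at most $CR^{2-2b'}$. By the Chernoff bound it is $O(R^{2-2b'})$, except with probability $\exp(-cR^{4-2b'})$. With probability tending to one as $R\to\infty$, this holds for every node $j$ in $Q=Q(p_k,R)$.

Put $\chi_j=(1-2|p_j-p_k|/R)^+$. For $j$ in $Q$,
$$\varepsilon_{jl}(\chi w)=\chi_l\varepsilon_{jl}(w)+(\chi_j-\chi_l)q_{jl}^{\rm T}w_j.$$
It follows that, for all $w$,
$$\mathcal E(\chi w)^{1/2}\le\mathcal E_Q(w)^{1/2}+CR^{1-b'}\Big(\sum_Q|w_j|^2\Big)^{1/2}.\tag{8}$$

*The case $\theta>0$.* Tile $Q=Q(p_1,R)$ by squares of side $s\in[\log R,2\log R]$. Let $N\to\infty$ and then $R\to\infty$. With probability tending to one, each tile is good and has two anchors at distance at least $s/3$.

A rigid motion on a tile is bounded by a constant times its values at those anchors. For $u$ vanishing at the anchors, (5) therefore gives
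$$\sum_Q|u_j|^2\le C(\log R)^{2b}\mathcal E(u).$$
Inserting this in (8) yields $(1-o(1))J_1^R\preceq J_1\preceq J_1^R$. Thus $J_1\to J^\infty$ in distribution. In $\Pi_\theta$ the last display holds almost surely for some $R$, so $J^\infty\succ0$.

*The case $\theta=0$, $1<b<2$.* Mark the first $m$ anchors. Fix a large $n$ and a small $\eta$, and put $Q_i=Q(p_k,2^i)$ for $2^n\le2^i\le\eta L$. With probability arbitrarily close to one, the following hold for all marked $k$:

- the $Q_i$ lie in $\Omega$, and they and $\Omega$ are good;
- (8) holds on $Q_n,\dots,Q_{2n}$;
- the squares $Q_{2n}$ of different marked nodes are disjoint and contain no unmarked anchor.

By (5) and (6), consecutive fits $r_{Q_i},r_{Q_{i+1}}$ differ at $p_k$ by at most $C2^{i(b-2)}\mathcal E^{1/2}$. Hence
$$|r_{Q_i}(p_k)-r_\Omega(p_k)|\le C\big(2^{n(b-2)}+\eta^{-1}L^{b-2}\big)\mathcal E^{1/2}.\tag{9}$$
A link contributes to at most four of the $\mathcal E^*_{Q_i}$. Given $u$, we can therefore choose $i\in[n,2n]$ with $\mathcal E^*_{Q_i}\le4\mathcal E/n$. Apply (8) and (5) to $w=u-r_{Q_i}$. With $R=4^n$, the field $\chi w$ is admissible for $J_k^R$, so
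$$|(J_k^R)^{1/2}(u_k-r_{Q_i}(p_k))|\le\mathcal E_{Q_{2n}}^{1/2}+Cn^{-1/2}\mathcal E^{1/2}.$$
Also $\operatorname{tr}J_k^R\le\sum_j\nu_{kj}=O_P(1)$ uniformly in $R$. With (9), this proves (A) for $r=r_\Omega$, where $\delta\to0$ in probability as $N\to\infty$ and then $n\to\infty$.

It remains to check $J^\infty\succ0$. In the rooted network $\Pi_0$, almost surely all $Q(2^i)$ with $i\ge i_0$ are good, for some random $i_0$. For finitely supported $u$, (6) with $r=0$ shows that $r_{Q(2^i)}(0)\to0$. Summing the differences of consecutive fits and using (5) gives $|u_0|^2\le C2^{i_0(2b-2)}\mathcal E(u)$. Lemma 3 now applies. ∎

## Appendix D: A Single Node When $b\ge2$

Put $\kappa(r)=1$ and $H(r)=\log r$ for $b>2$. Put $\kappa(r)=\log r$ and $H(r)=\log\log r$ for $b=2$. In both cases $H'=1/(r\kappa)$.

For $b=2$, define
$$A:\mathsf CB=\int_0^{2\pi}(q^{\rm T}Aq)(q^{\rm T}Bq)\,d\phi,\qquad q=(\cos\phi,\sin\phi)^{\rm T}.$$
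This has the form (3), with $\mu_{\rm T}=\pi/4$ and $\mu_{\rm L}=3\pi/4$. For all $b\ge2$, set
$$\alpha=\frac{\mu_{\rm T}^{-1}+\mu_{\rm L}^{-1}}{4\pi},\qquad\beta=\frac{\mu_{\rm T}^{-1}-\mu_{\rm L}^{-1}}{4\pi}.$$

**Proposition 1.** Add a root of either type to $\Pi_0$. Let $R=2^n\to\infty$ and $H=H(R)$, and take the fit $r_{Q(R)}$ over the Poisson nodes.

(i) Uniformly in $u$,
$$|u_0-r_{Q(R)}(0)|^2\le(\alpha+o_P(1))\,H\,\mathcal E_{Q(16R)}(u).$$

(ii) Uniformly in $v$, there is a field supported in $\{|x|\le R\}$ with $u_0=v$ and
$$\mathcal E(u)\le\frac{1+o_P(1)}{\alpha H}|v|^2,\qquad\sum_k|u_k|^2=O_P(R^2/H^2)\,|v|^2 .$$

The proof occupies this appendix. Expectations of Poisson sums are evaluated by the Mecke formula [13].

### A. Interpolation and Korn's Inequality

Divide the plane into cells $\square$ of side $s_0$. In $\Pi_0$ take $s_0=1$. In the finite network take $s_0\in[1,2)$ with $L/s_0$ a power of two, and work on the event that $\Omega$ is good. Call the sides $s_02^i$ *dyadic*.

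**Lemma 4.** There is a linear map $u\mapsto\bar u$ that reproduces rigid motions, where $\bar u$ is continuous and is a polynomial of degree at most three on each cell. There are also numbers $X_\square(u)$, unchanged by adding a rigid motion, and weights $W_\square$, with the following properties.

(i) On $\square$, the gradient $\nabla\bar u$ is within $X_\square$ of a constant skew matrix, and $|u_k-\bar u(p_k)|\le X_\square$.

(ii) $W_\square$ is at least the number of nodes in $\square$. Its moments of each order are uniformly bounded, also given the positions of two nodes. In $\Pi_0$ the weights are stationary.

(iii) $\|u\|_F^2:=\sum_{\square\subset F}X_\square^2/W_\square\le\mathcal E(u)$. In $\Pi_0$, with probability tending to one, $\|u\|^2_{Q(R)}\le\mathcal E_{Q(2R)}(u)$ for all $u$.

*Proof:* For a grid vertex $z$, let $Q_z(t)$ be $Q(z,t)$, shifted minimally into $\Omega$ in the finite case. Let $t_z\ge4s_0$ be the least dyadic side such that $Q_z(t)$ is good for all dyadic $t\ge t_z$ (up to $L$ in the finite case). By Lemma 2, $t_z$ has a Gaussian tail.

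Let $r_z$ be the fit on $Q_z(t_z)$. Set $\bar u=\sum_z\phi_zr_z$, where the $\phi_z$ are the bilinear hat functions.

For a cell, let $t$ be twice the largest $t_z$ at its corners, capped at $L$ in the finite case. Let $Q=Q_z(t)$ for its lower left corner $z$. This square is good and contains the four corner squares. By (5) and (6), the four fits differ from $r_Q$ on $\square$ by at most $Ct^{b-1}\mathcal E_Q^{1/2}$. Thus (i) holds with $X_\square=Ct^{b-1}\mathcal E_Q^{1/2}$.

Take $W_\square=C't^{2b+1}$, which gives (ii). A link lies in $Q$ only if $t\ge c(1+\text{its distance from }\square)$. Since $\sum_{z\in\mathbb Z^2}(1+|z|)^{-3}<\infty$, a large $C'$ makes $\|u\|_F^2$ at most the energy in the union of these squares $Q$. The tail bound on $t$ completes (iii). ∎

Korn's inequality [14] states the following. On a bounded connected Lipschitz domain and for $1<p<\infty$, each $w\in W^{1,p}$ admits a rigid motion $r$ with $\|w-r\|_{W^{1,p}}\le C\|e(w)\|_{L^p}$.

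**Lemma 5.** Let $F$ be a union of cells that is a translated $\rho$-fold dilate of one of finitely many such domains. Put $V_F=(1+\rho^{-2}\sum_{\square\subset F}W_\square^3)^{1/6}$. Each $u$ admits a rigid motion $r$ such that $w=u-r$ and $Y_\square=X_\square+\sup_\square|\nabla\bar w|$ satisfy
$$\rho^{-2/3}\|\bar w\|_{L^3(F)}+\rho^{-1/3}\Big(\sum_{\square\subset F}Y_\square^{3/2}\Big)^{2/3}\le CV_F\|u\|_F,\tag{10}$$
$$\rho^{-2}\sum_F|w_k|^2\le CV_F^4\|u\|_F^2.\tag{11}$$

*Proof:* Hölder's inequality gives $(\sum X_\square^{3/2})^{2/3}\le\rho^{1/3}V_F\|u\|_F$. By Lemma 4(i), $|e(\bar u)|\le X_\square$ and $Y_\square\le3X_\square+\inf_\square|\nabla\bar w|$. Korn's inequality with $p=3/2$ and the Sobolev embedding give (10).

For $p_k\in\square$ we have $|w_k|\le C(Y_\square+\|\bar w\|_{L^3(\square)})$. Sum the squares, using Lemma 4(ii) and Hölder's inequality with exponents $3$ and $3/2$. This gives (11). ∎

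In the rest of this appendix, $\bar u$ is built from $\Pi_0$ without the root.

### B. Correctors and the Kelvin Solution

Let $b>2$. Consider the Hilbert space of symmetric, translation-covariant link fields, with squared norm $\frac12\mathbb E\sum_j\nu_{0j}\tau_{0j}^2$. Here the root is an agent. Let $\tau^*[A]$ be the projection of $d_{kj}q_{kj}^{\rm T}Aq_{kj}$ onto the orthogonal complement of the fields $\varepsilon(\psi)$, for stationary $\psi$. It is linear in $A$, with squared norm $A:\mathsf CA$.

Exchanging the ends of a link shows that the inner product of $\tau$ and $\varepsilon(\psi)$ is $\mathbb E[\psi_0^{\rm T}\sum_j\nu_{0j}\tau_{0j}q_{0j}]$. The projection property therefore gives
$$\sum_j\nu_{kj}\tau^*_{kj}[A]\,q_{kj}=0\ \text{ for all }k,\qquad \frac12\mathbb E\sum_j\nu_{0j}\tau^*_{0j}[A]\,d_{0j}q_{0j}q_{0j}^{\rm T}=\mathsf CA.\tag{12}$$

To see that $\mathsf C$ is positive definite, apply (11) to $u_k=Ap_k+\psi_k$ on a large good square $Q(R)$. The left side is at least $cR^2|A|^2-C\sup|\psi|^2$. By Lemma 4 and Markov's inequality, with probability at least $1/2$ the right side is at most $CR^2$ times the quantity minimized in (2). The constant does not depend on $\psi$. Letting $R\to\infty$ gives $A:\mathsf CA\ge c|A|^2$.

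For $b=2$, simply put $\tau^*_{kj}[A]=d_{kj}q_{kj}^{\rm T}Aq_{kj}$. In both cases, for $|A|\le1$ and $\rho\to\infty$,
$$\frac12\mathbb E\sum_{d_{0j}\le\rho}\nu_{0j}\tau^*_{0j}[A]^2=\kappa(\rho)\big(A:\mathsf CA+o(1)\big),\qquad \mathbb E\sum_{d_{0j}\le\rho}\nu_{0j}\tau^*_{0j}[A]^2\frac{d_{0j}^2}{\rho^2}=o(\kappa(\rho)).\tag{13}$$
This follows by dominated convergence for $b>2$ and by integration for $b=2$.

The Kelvin matrix of planar elasticity [15, Ch. 10] is
$$\Gamma(x)=-\alpha\log|x|\,I+\beta\,xx^{\rm T}/|x|^2.$$
Fix a unit vector $v$. The stress $\sigma=\mathsf Ce(\Gamma v)$ is homogeneous of degree $-1$ and satisfies $-\operatorname{div}\sigma=v\delta_0$. Integration by parts gives
$$\int_{s<|x|<t}\sigma:e(\Gamma v)\,dx=\alpha\log(t/s).\tag{14}$$

### C. A Trial Field

Write $\langle x\rangle=|x|+3$. On $4\le|x|\le R/2$, put
$$\varphi(x)=\alpha\big(H(R)-H(|x|)\big)v+\frac{\beta\,xx^{\rm T}v}{|x|^2\kappa(|x|)} .$$
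Using smooth cutoffs, join this to the constant $\alpha Hv$ on $|x|\le2$ and to zero on $|x|\ge R$. Then $|\nabla^i\varphi|\le C\langle x\rangle^{-i}/\kappa(\langle x\rangle)$ for $i=1,2$. Consequently
$$|\varphi(x)-\varphi(y)|\le\frac{C\big(1+\log(\langle y\rangle/\langle x\rangle)\big)^2}{\kappa(\langle y\rangle)}\qquad(|x|\le|y|).\tag{15}$$

For $b>2$, choose stationary fields $\psi[A]$, linear in $A$, that attain (2) within a factor $1+\eta$. For $b=2$, take $\psi=0$. Define
$$u^v_k=\varphi(p_k)+\psi_k[e(\varphi)(p_k)],\qquad u^v_0=\alpha Hv.$$

Consider a link from $p_k=x$ of length $d\le\langle x\rangle/2$, and put $A=e(\varphi)(x)$. Its strain is
$$d\,q^{\rm T}Aq+\varepsilon_{kj}(\psi[A])+O\big((d+d^2)\langle x\rangle^{-2}/\kappa(\langle x\rangle)\big).$$
The expected energy density of these links at $x$ is therefore at most
$$(1+\eta)\,\kappa(\langle x\rangle)\,A:\mathsf CA+o\big(\langle x\rangle^{-2}/\kappa(\langle x\rangle)\big).$$
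The remainder is uniform in $R$ as $|x|\to\infty$. By (14), the integral is at most $(1+\eta+o(1))\alpha H$.

Any other link, with ends $|x|\le|y|$, has length at least $c\langle y\rangle$. By (15) and the gradient bound, these links have expected energy at most
$$C\int\langle y\rangle^{2-2b}\kappa(\langle y\rangle)^{-2}dy<\infty.$$
The links at the root also contribute $O(1)$. Letting $\eta\to0$ slowly, we obtain
$$\mathbb E\,\mathcal E(u^v)\le(\alpha+o(1))H,\qquad\mathbb E\sum_k|u^v_k|^2\le CR^2 .\tag{16}$$

### D. A Trial Stress

Let $0\le\chi\le1$ be smooth, equal to one on $|x|\le1$ and to zero on $|x|\ge2$. For $3\le i\le n$, define
$$A_i(x)=\big(\chi(2^{-i}x)-\chi(2^{1-i}x)\big)e(\Gamma v)(x),$$
$$\tau^i_{kj}=\frac{\mathbf 1\{d_{kj}\le2^{i-3}\}}{\kappa(2^i)}\,\tau^*_{kj}\Big[\frac{A_i(p_k)+A_i(p_j)}2\Big].$$
The links carrying $\tau^i$ lie in $F_i=Q(2^{i+3})\setminus Q(2^{i-2})$, and a cell lies in at most five of the $F_i$. Put $\tau=\sum_i\tau^i$ and $\zeta(x)=\chi(x/R)-\chi(x/4)$.

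On a link of length $d$ from $x$, $\tau$ vanishes unless $3\le|x|\le3R$ and $d\le|x|/3$. In that range it equals $\tau^*[A]$, where
$$A=\frac{\zeta(x)\,e(\Gamma v)(x)}{\kappa(|x|)}+O\Big(\frac{d/|x|+o(1)}{|x|\,\kappa(|x|)}\Big).$$
Hence (13) and (14) give
$$\mathbb E\sum_{k<j}\nu_{kj}\tau_{kj}^2\le(\alpha+o(1))H.\tag{17}$$

**Lemma 6.** There are random $\Delta_i$ with $\sum_{i\le n}\Delta_i^2=o_P(H)$ such that, for all $u$,
$$\Big|\sum_{k<j}\nu_{kj}\tau^i_{kj}\varepsilon_{kj}(u)-\int\mathsf CA_i:e(\bar u)\Big|\le\Delta_i\|u\|_{F_i}.\tag{18}$$

*Proof for $b>2$:* We show that $\Delta_i\to0$ almost surely. Put $\rho=2^i$. Expanding in a basis, we may replace $A_i$ by $f(x)A$, where $A$ is constant and $|\nabla^lf|\le C\rho^{-1-l}$. Replace $u$ by the field $w$ of Lemma 5 on $F_i$.

Write $t_{kj}=\nu_{kj}\tau^*_{kj}[A]$ and
$$\sigma_k=\frac12\sum_jt_{kj}d_{kj}q_{kj}q_{kj}^{\rm T},\qquad s_k=\sum_j|t_{kj}|d_{kj},\qquad s_k(M)=\sum_j|t_{kj}|d_{kj}\min\Big(1,\frac{d_{kj}}M\Big).$$
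The sum of $s_k$ over a cell is at most $(\sum\nu\tau^{*2})^{1/2}(\sum\nu d^2)^{1/2}$, with both sums over links from that cell. The first factor is in $L^2$ and the second has all moments. So this sum is in $L^{3/2}$.

The difference in (18) equals $\sum_k\Phi_k^{\rm T}w_k+\int\bar w^{\rm T}(\mathsf CA)\nabla f$, where
$$\Phi_k=\frac12\sum_{j:\,d_{kj}\le\rho/8}\big(f(p_k)+f(p_j)\big)t_{kj}q_{kj}.$$
Subtract $f(p_k)\sum_jt_{kj}q_{kj}$, which vanishes by (12), and expand $f$. This gives
$$|\Phi_k+\sigma_k\nabla f(p_k)|\le C\rho^{-2}s_k(\rho),\qquad|\Phi_k|\le C\rho^{-2}s_k .$$

Tile $F_i$ by blocks $B$ of a fixed dyadic side $M\ge8$, with $\rho\ge M^2$. Then
$$\Big|\sum_B\Phi_k+\int_B(\mathsf CA)\nabla f\Big|\le C\rho^{-2}M^2\xi_B,$$
where
$$\xi_B=\Big|M^{-2}\sum_B\sigma_k-\mathsf CA\Big|+M^{-2}\sum_B\Big(s_k(M)+\frac{s_k}M\Big)+\frac1M .$$
By (12), the mean ergodic theorem, and dominated convergence, $\|\xi_B\|_{L^{3/2}}\to0$ as $M\to\infty$.

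On $B$, both $w_k$ and $\bar w$ differ from the mean of $\bar w$ by at most $C\sum_{\square\subset B}Y_\square$. Separate this mean, and use Hölder's inequality and (10). We find that (18) holds with
$$\Delta_i=CV_{F_i}\Big(\frac{M^2}{\rho^2}\sum_{B\subset F_i}\xi_B^{3/2}\Big)^{2/3}+\frac{C_MV_{F_i}}{\rho^{1/3}}\Big(\frac1{\rho^2}\sum_{B\subset F_i}\Big(1+\sum_{p_k\in B}s_k\Big)^{3/2}\Big)^{2/3}.$$
Bound each sum by the sum over $Q(8\rho)$. The pointwise ergodic theorem gives $\limsup_i\Delta_i\le C\|\xi_B\|_{L^{3/2}}$ almost surely. Since $M$ is arbitrary, the best constant in (18) tends to zero.

*Proof for $b=2$:* Again put $\rho=2^i$. By Lemma 4(i), $\varepsilon_{kj}(u)$ equals $\int_{[p_j,p_k]}q^{\rm T}e(\bar u)q\,ds$, up to the values of $X_\square$ at the two ends. On each cell, expand $e(\bar u)$ in a fixed basis of symmetric matrix polynomials $B$ of degree at most two. The coefficients are $O(X_\square)$. Define
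$$U=\sum_{k<j}\nu_{kj}\tau^i_{kj}\int_{[p_j,p_k]\cap\square}q^{\rm T}Bq\,ds .$$
With $q=z/|z|$, its mean is
$$\frac1{\log\rho}\int_{|z|\le\rho/8}g(|z|)|z|^2\int_\square\big(q^{\rm T}A_iq+O(|z|\rho^{-2})\big)\,q^{\rm T}Bq\;dy\,dz=\int_\square\mathsf CA_i:B+O\Big(\frac1{\rho\log\rho}\Big).$$

The term of $U$ with ends $x,y$ is at most $C\,k(x,y)/(\rho\log\rho)$ in absolute value, where
$$k(x,y)=(1+|x-y|)^{-3}\,\mathbf 1\{[x,y]\text{ meets }\square\}.$$
If $x$ is at distance $t$ from the cell, then $\int k\,dy\le C(1+t)^{-2}$ and $\int k^2dy\le C(1+t)^{-5}$. So $\iint k^2$ and $\int(\int k\,dy)^2dx$ are finite.

Expand $\mathbb E(U-\mathbb EU)^4$ by the Mecke formula, according to how the four links share ends. Centering removes every pattern with an isolated link. Each remaining connected component has at least two links. If it has two vertices, its integral is bounded by $\iint k^2$. Otherwise keep a spanning tree and integrate out leaves, which gives the bound $C\int(\int k\,dy)^2dx$. Hence $\|U-\mathbb EU\|_{L^4}\le C/(\rho\log\rho)$.

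The errors at the ends of links multiply $X_\square$ by at most $C(\rho\log\rho)^{-1}\sum_{p_k\in\square}\sum_j(1+d_{kj})^{-3}$, which obeys the same $L^4$ bound. Altogether, the left side of (18) is at most $\sum_{\square\subset F_i}\xi_\square X_\square$, with $\|\xi_\square\|_{L^4}\le C/(\rho\log\rho)$. Take $\Delta_i^2=\sum_{\square\subset F_i}\xi_\square^2W_\square$. Then $\mathbb E\Delta_i^2\le C/i^2$, which is summable. ∎

### E. Proof of Proposition 1

Put $I_\rho(w)=\int w^{\rm T}\sigma\,\nabla[\chi(x/\rho)]\,dx$. Its kernel is $O(\rho^{-2})$, and $I_\rho(r)=v^{\rm T}r(0)$ for every rigid motion $r$. Integration by parts gives
$$\sum_i\int\mathsf CA_i:e(\bar u)=\int\zeta\,\sigma:e(\bar u)=I_4(\bar u)-I_R(\bar u).$$

The functional $v^{\rm T}u_0-I_4(\bar u)$ vanishes on rigid motions. It depends only on the nodes of one good square, whose size is random but independent of $R$. By (5), it is $O_P(1)\mathcal E_{Q(16R)}^{1/2}$. Lemma 5 on $Q(4R)$ and (6) give the same bound for $I_R(\bar u)-v^{\rm T}r_{Q(R)}(0)$.

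Define
$$y_1=\frac1{\alpha H}\sum_{k<j}\nu_{kj}\tau_{kj}^2,\qquad y_2=\frac{\mathcal E(u^v)}{\alpha H}.$$
Lemma 6 and the Cauchy–Schwarz inequality yield, uniformly in $u$,
$$|v^{\rm T}(u_0-r_{Q(R)}(0))|\le\big(\sqrt{y_1}+o_P(1)\big)\big(\alpha H\,\mathcal E_{Q(16R)}(u)\big)^{1/2}.\tag{19}$$

Apply this to $u^v$. By (6) and (16), its fit is $O_P(1)$ at the origin. Therefore $\sqrt{y_1y_2}\ge1-o_P(1)$. On the other hand, (16) and (17) give $\mathbb E(y_1+y_2)\le2+o(1)$. It follows that $\mathbb E(\sqrt{y_1}-\sqrt{y_2})^2\to0$ and that $\sqrt{y_1y_2}\to1$ in probability. So $y_1,y_2\to1$ in probability.

All constructions are linear in $v$. Convergence in three directions therefore gives uniformity over unit vectors. Now (19) is (i), and $u^v/(\alpha H)$ proves (ii). ∎

## Appendix E: Proof of Theorems 2(c) and 3(c)

For Theorem 3, put $Q^*=\Omega$. For Theorem 2, put $Q^*=Q(p_1,\sqrt{2m}\,\ell)$. With probability at least $1-e^{-m/4}-o(1)$, this square lies in $\Omega$ and contains at least $m$ anchors. Mark the first $m$ anchors in $Q^*$. They are independent and uniform there.

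Fix a small $\eta>0$. Choose a power of two $R$ with $\eta\ell/2<16R\le\eta\ell$. Then $R\to\infty$ and $\alpha H(R)\sim\gamma_bh/2$. With probability $1-O_m(\eta)$, the squares $Q(p_k,16R)$ of the marked nodes are disjoint, lie in $Q^*$, and contain no unmarked anchor.

Condition on the anchors and on $p_1$. The union of these squares has area $\mathcal A\le(m+1)\eta^2N/N_{\rm b}$. The number of other agents in it is binomial. A binomial law with success probability $p$ is within total variation $p$ of the Poisson law of the same mean [16]. Changing that mean to $\mathcal A$ costs at most $(N_{\rm b}+1)\mathcal A/N$. Except with probability $O_m(\eta^2)$, the networks in these squares can therefore be coupled to rooted copies of $\Pi_0$. Proposition 1 applies in each of them.

Apply (11) to a square $F\subset\Omega$ that is made of cells, contains $Q^*$, and has comparable side. It gives one rigid motion $r$ with $\sum_F|u_j-r(p_j)|^2=O_P(\ell^2)\mathcal E(u)$. By (6), the fit on each $Q(p_k,R)$ differs from $r$ at $p_k$ by $O_P(1)\mathcal E^{1/2}$. Since $h\to\infty$, Proposition 1(i) gives (A) with $S_k=\gamma_bI/2$ and $\delta=o_P(1)$.

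For (B), add the fields of Proposition 1(ii). The only additional links have one end in a support and length at least $7R$. Their energy is at most
$$O_P(R^2/H^2)\sum_k|v_k|^2\cdot\sum_j(\ell+|p_j-p_1|)^{-2b}.$$
The last sum has mean $O(\ell^{2-2b})$. Since $b\ge2$, this energy is $o_P(1/H)\sum_k|v_k|^2$. Let $\eta\to0$ and apply Lemma 3. ∎

## Appendix F: Proof of Theorems 1 and 4 and of the Limit of the Average

Every sequence has a subsequence covered by Theorem 2 or Theorem 3. The limits lie in $(0,\infty)$ almost surely, so $\mathcal P(p_1)=\Theta_P(h)$. Apply Markov's inequality to the fraction of agents with $\mathcal P(p_k)<h/t$. This gives the lower bound on $\bar{\mathcal P}$.

For upper bounds we use the following fact. Suppose that a square of side $R$ contains an agent $k$ and two anchors at distance at least $\eta R$. Suppose also that every $u$ admits a rigid motion $r$ with $|u_j-r(p_j)|^2\le\Xi\,\mathcal E(u)$ at these three nodes. Then
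$$\mathcal P(p_k)\le C\eta^{-2}\,\Xi,\tag{20}$$
because $r(p_k)$ is controlled by the values of $r$ at the two anchors.

### A. The Case $b\le1$

Form $D_k$ from all links at $k$ of length at least $\log N$. Its mean is $\succeq cI/h$ wherever $p_k$ lies, and its terms are $O((\log N)^{-2b})$. By the matrix Chernoff bound, $D_k\succeq cI/(2h)$ for all nodes with probability tending to one.

Then (7) and (20) give $\max_k\mathcal P(p_k)\le C\eta^{-2}h$, provided that $\Omega$ is good and two anchors are at distance at least $\eta L$. This proves Theorems 1 and 4 for $b\le1$.

### B. A Chaining Estimate for $b>1$

In the dyadic subdivision of $\Omega$, let $Q_i$ be the square of side $R_i=s_02^i$ that contains a given node $k$. Put $F_i=Q_i\setminus Q_{i-2}$. These are connected Lipschitz domains of finitely many shapes.

Let $F$ be $F_i$ or $Q_i$, and let $s\le R_i/8$ be dyadic. Suppose that all squares of side $s$ or $2s$ in $F$ that are unions of cells are good. We claim that
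$$\min_rR_i^{-2}\sum_F|u_j-r(p_j)|^2\le Cs^{2b-4}\mathcal E_F^{(s)}(u),\tag{21}$$
where $\mathcal E^{(s)}_F$ counts only links with lengths in $[s/8,3s]$.

Tile $F$ by squares of side $s$. Two tiles sharing a side lie in a square $Q\subset F$ of side $2s$. By (5) and (6), their fits differ by at most $Cs^{b-2}(\mathcal E_Q^*)^{1/2}$. Assign to each tile vertex the fit of an incident tile, and interpolate with hat functions.

The resulting field $\tilde u$ satisfies $\int_F|e(\tilde u)|^2\le Cs^{2b-4}\mathcal E^{(s)}_F$. For every rigid motion $r$ it also satisfies
$$\sum_F|u_j-r(p_j)|^2\le Cs^{2b-2}\mathcal E_F^{(s)}+C\int_F|\tilde u-r|^2.$$
Korn's inequality with $p=2$ proves (21).

Now suppose that $Q_i$ and its four children are good for $i_0\le i\le n$. Suppose also that, for both choices of $F$, the left side of (21) is at most $\Lambda_i\mathcal E_F(u)$ for all these $i$, or at most $\Lambda_i\|u\|_F^2$ for all these $i$.

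Consecutive sets in the list $Q_{i_0},F_{i_0},\dots,F_n,Q_n$ share a good square of comparable side. Each point lies in at most two of the $F_i$. Compare consecutive fits by (6), and use (5) and the Cauchy–Schwarz inequality. This gives
$$|u_k-r_{Q_n}(p_k)|^2\le C\Big(R_{i_0}^{2b-2}+\sum_{i=i_0}^n\Lambda_i\Big)\mathcal E(u).\tag{22}$$
For $b<2$, comparing the fits on the good squares $Q_i$ directly, as in (9), gives (22) with $\Lambda_i=0$.

### C. The Network Average

Call a dyadic square of side $R$ *regular* if every square in it that is a union of cells and has dyadic side at least $\sqrt R$ is good. This fails with probability at most $Ce^{-cR}$.

Fix $\eta\le1/3$. Let $\mathcal G$ be the event that $\Omega$ is regular and that two anchors are at distance at least $\eta L$. Its probability tends to one as $N\to\infty$ and then $\eta\to0$. If $N_{\rm b}\to\infty$, it does so for fixed $\eta$.

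On $\mathcal G$, let $i_0(k)$ be the least index, above a fixed large constant, from which all $Q_i$ are regular. For $b=2$, average (21) over the dyadic $s\in[\sqrt{R_i},R_i/8]$. Each link is counted a bounded number of times, so we may take $\Lambda_i=C/i$. For $b>2$, (11) allows $\Lambda_i=C(V_{F_i}^4+V_{Q_i}^4)$.

Let $\Xi_{k,n}$ be the resulting coefficient in (22), set to zero off $\mathcal G$. Given the positions of two nodes, its $L^4$ norm is $O(1)$, $O(\log n)$, or $O(n)$, for $b<2$, $b=2$, or $b>2$. For $R_n\ge\ell$, it is therefore at most $ChR_n/\ell$.

Follow the squares containing agent $1$. Let $n^*$ be the least $n\ge i_0(1)$ such that $R_n\ge\ell$ and $Q_n$ has two anchors at distance at least $\eta R_n$. It exists on $\mathcal G$. Every anchor $a$ in $Q_{n^*}$ has $i_0(a)\le n^*$.

Use the tail of $i_0(1)$ and the probability that one of two opposite corner ninths of $Q_{n-1}$ has no anchor. They give $\mathbb P\{\mathcal G,\,n^*=n\}\le Ce^{-cR_n/\ell}$. The expected number of anchors in $Q_n$ is $(R_n/\ell)^2$. By (20) and the Cauchy–Schwarz inequality,
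$$\mathbb E[\mathcal P(p_1)^2\mathbf 1_{\mathcal G}]\le C_\eta\sum_{R_n\ge\ell}e^{-cR_n/\ell}\Big(\mathbb E\Big[\Xi_{1,n}^4+\sum_{a:\,p_a\in Q_n}\Xi_{a,n}^4\Big]\Big)^{1/2}\le C_\eta h^2 .\tag{23}$$
The agents are exchangeable, so $\bar{\mathcal P}=O_P(h)$. This completes Theorem 1.

Under the hypotheses of Theorem 2, the variables $\mathcal P(p_1)/h$ and $\mathcal P(p_2)/h$ are asymptotically independent. In cases (a) and (c), each is approximated by a function of its own position. In case (b), they are approximated through the matrices $J_k^R$, whose limits are independent by Appendix C.

If $N_{\rm a}\to\infty$, Chebyshev's inequality shows that the average of $\min(\mathcal P(p_k)/h,t)$ converges to the corresponding truncated mean. Let $t\to\infty$, using (23) for $b>1$ and Part A for $b\le1$. This proves the last statement of Theorem 2.

### D. The Worst Agent for $b>1$

Take a dyadic $s$ of order $C_1\sqrt{\log N}$, with $C_1$ large. With probability tending to one, all squares that are unions of cells and have dyadic side at least $s$ are good.

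Use (22) with $R_{i_0}=8s$ and $Q_n=\Omega$. For $b\ge2$, (21) gives $\Lambda_i=Cs^{2b-4}$, and there are $O(\log N)$ terms. Thus for all $b>1$ and all nodes, the coefficient in (22) is $O((\log N)^{b-1})$. The upper bound follows from (20).

The lower bound uses only $\mathbb EZ=1$. Define $\rho$ by $\pi\rho^2=\frac\epsilon2\log N$. Call an agent *isolated* if it is farther than $\rho$ from the boundary and from every other node.

One agent is isolated with probability $(1+o(1))N^{-\epsilon/2}$. Two given agents are both isolated with probability at most
$$(1-2\pi\rho^2/N)^{N-2}+4\pi\rho^2/N=(1+o(1))N^{-\epsilon}.$$
By Chebyshev's inequality, $(1+o_P(1))N^{\epsilon/2}$ of the first $\lfloor N^\epsilon\rfloor$ agents are isolated.

Given that $k$ is isolated, $\sum_j\nu_{kj}$ has mean at most $C\rho^{2-2b}$. By Markov's inequality, with probability at least $1-C/t-o(1)$, some isolated agent has $\sum_j\nu_{kj}\le t\rho^{2-2b}$. For this agent,
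$$\mathcal P(p_k)\ge\frac4{\operatorname{tr}J_k}\ge\frac4{\sum_j\nu_{kj}}\ge\frac{c\,(\log N)^{b-1}}t .$$
This proves Theorem 4. ∎
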